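\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\df}{\bfseries\boldmath}
\newcommand{\dia}{\hfill\ensuremath{\Diamond}}

\begin{document}

\title[Short proofs of the tolerance equivalences]
{Short Proofs of the Tolerance Equivalences\\ for Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G55}
\keywords{point process, deletion-tolerance, insertion-tolerance,
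condition $(\Sigma)$, Palm version}

\begin{abstract}
A point process is deletion-tolerant if the removal of any one of its points
leaves a process whose law is absolutely continuous with respect to the
original law. Holroyd and Soo showed that this property has three other
equivalent forms. We give a half-page proof of their theorem that needs no
auxiliary lemmas. Its main step passes directly from the removal of one point
to positivity of conditional void probabilities. We also give short proofs of
their characterizations of insertion-tolerance and of their two Palm criteria.
\end{abstract}
\maketitle

\section{Introduction}

Write $\M$ for the space of locally finite counting measures on $\R^d$, with
its usual $\sigma$-field. A point process $\Pi$ is a random element of $\M$
that almost surely has no multiple points. For $\mu\in\M$, denote by $[\mu]$
its set of atoms and by $\mu|_S$ its restriction to a Borel set $S$. The unit
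mass at $x$ is $\delta_x$, and Lebesgue measure is $\leb$. The notation
$X\prec Y$ means that the law of $X$ is absolutely continuous with respect to
that of $Y$.

The following notions are taken from Holroyd and Soo \cite{HS}. A
{\df $\Pi$-point} is a random variable $Z$ that almost surely belongs to
$[\Pi]$; it need not be a function of $\Pi$. Call $\Pi$
{\df deletion-tolerant} if $\Pi-\delta_Z\prec\Pi$ for all $\Pi$-points $Z$. A
point process $\F$ is a {\df finite subprocess} of $\Pi$ if $[\F]$ is almost
surely a finite subset of $[\Pi]$.

The definition of a $\Pi$-point presumes that $\Pi\neq0$ a.s. To cover all
processes, we require $Z\in[\Pi]$ only on the event $\{\Pi\neq0\}$, and read
$\delta_Z$ as $0$ on its complement. This changes nothing when $\Pi\ne0$
a.s., and Example~\ref{empty} shows that some such convention is needed
otherwise.

Our main purpose is to give a simple proof of the next result, which is
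\cite[Theorem~1]{HS}.

\begin{theorem}[Deletion-tolerance]\label{del}
For a point process $\Pi$ on $\R^d$, each of these conditions implies all the
others.
\begin{enumerate}[(i)]
\item $\Pi$ is deletion-tolerant.
\item $\Pi-\F\prec\Pi$ whenever $\F$ is a finite subprocess of $\Pi$.
\item $\Pi|_{S^c}\prec\Pi$ whenever $S$ is a bounded Borel set.
\item $\P\big(\Pi(S)=0\bigm|\Pi|_{S^c}\big)>0$ a.s.\ whenever $S$ is a
bounded Borel set.
\end{enumerate}
\end{theorem}

The difficulty is to get from one deleted point to many, since
$\Pi-\delta_Z$ need not inherit deletion-tolerance (Example~\ref{three}).
Holroyd and Soo prove (i)~$\Rightarrow$~(ii) by induction on the number of
deleted points \cite[Lemma~16]{HS}. Each step conditions on an event, applies
an isolation lemma \cite[Lemma~15]{HS} to the conditioned process, enlarges
the event, and constructs a new $\Pi$-point adapted to the enlarged event. A
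truncation then handles subprocesses of unbounded size.

We avoid all of this by proving (i)~$\Rightarrow$~(iv) instead. The event on
which (iv) fails is determined outside $S$, so it is unaffected by deleting a
point inside $S$. Consequently it is enough to split that event according to
the value of $\Pi(S)$. Only one point is ever deleted, by one fixed rule, and
the theorem becomes a single cycle of four implications. The remaining steps
use ideas already in \cite{HS}: our (iv)~$\Rightarrow$~(iii) is their
argument, and our (iii)~$\Rightarrow$~(ii) is a union bound over their family
of finite unions of rational balls.

Property (iv) is the condition $(\Sigma)$ of Papangelou \cite{Pap}. Its
relation to absolute continuity of reduced Campbell measures is classical; see
Matthes, Warmuth and Mecke \cite{MWM} and Kallenberg \cite{KRM}. In
particular, \cite[Remark~2.5]{GY} presents a derivation of $(\Sigma)$, due to
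\cite{MWM}, from a stronger hypothesis by means of compound Campbell measures
and their densities. Comparing configurations with $k$ and $k+1$ points in a
window is a familiar device in that theory, and we do not claim it as new. Our
point is that, applied to a single event, it replaces the hard part of the
proof in \cite{HS}. More recently, Mu and Sapozhnikov \cite[Lemma~3.1]{MS}
took (iii) as the definition and gave a short deduction of (iv); their argument
does not concern (i).

The other equivalences in \cite{HS} also have short proofs. Call $\Pi$
{\df insertion-tolerant} if $\Pi+\delta_U\prec\Pi$ whenever $U$ is independent
of $\Pi$ and uniform on a Borel set of positive finite volume. For
$\x=(x_1,\dots,x_n)$ put $\delta_\x:=\delta_{x_1}+\dots+\delta_{x_n}$. The law
of a finite point process is {\df nice} if it is a mixture, over $n\geq0$, of
laws of processes $\delta_{\mathbf X}$ in which $\mathbf X$ has a density on
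$(\R^d)^n$; the case $n=0$ stands for the empty process. The next statement
combines \cite[Theorem~2 and Corollary~14]{HS}.

\begin{theorem}[Insertion-tolerance]\label{ins}
For a point process $\Pi$ on $\R^d$, each of these conditions implies all the
others.
\begin{enumerate}[(i)]
\item $\Pi$ is insertion-tolerant.
\item $\Pi+\delta_{U_1}+\dots+\delta_{U_n}\prec\Pi$ whenever
$\Pi,U_1,\dots,U_n$ are independent and each $U_i$ is uniform on a Borel set
of positive finite volume.
\item $\Pi+\delta_{\mathbf X}\prec\Pi$ whenever $\mathbf X$ takes values in
some $(\R^d)^n$ and its conditional law given $\Pi$ a.s.\ has a density.
\item $\Pi+\F\prec\Pi$ whenever $\F$ is a finite point process whose
conditional law given $\Pi$ is a.s.\ nice.
\end{enumerate}
\end{theorem}

The last three results, \cite[Proposition~3, Theorems~4 and~5]{HS}, concern
processes whose law is invariant under translations. When such a process has
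positive finite intensity, $\Pi^*$ denotes its Palm version (see
Section~\ref{palm}).

\begin{proposition}\label{oneset}
Suppose $\Pi$ is translation-invariant. Then insertion-tolerance is equivalent
to the relation $\Pi+\delta_U\prec\Pi$ for a single $U$ that is independent of
$\Pi$ and uniform on a Borel set $S$ of positive finite volume.
\end{proposition}

\begin{theorem}\label{palmins}
A translation-invariant point process $\Pi$ of positive finite intensity is
insertion-tolerant if and only if $\Pi+\delta_0\prec\Pi^*$.
\end{theorem}

\begin{theorem}\label{palmdel}
A translation-invariant point process $\Pi$ of positive finite intensity is
deletion-tolerant provided that $\Pi^*-\delta_0\prec\Pi$.
\end{theorem}

In \cite{HS}, Theorem~\ref{palmins} is stated for ergodic processes, and
Proposition~\ref{oneset} is proved with the Lebesgue density theorem. We need
neither ergodicity nor density points. We also dispense with the two lemmas on
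random shifts \cite[Lemmas~17 and~18]{HS}. The applications in \cite{HS} to
percolation and stable matching are not revisited here.

Section~\ref{examples} contains the two examples mentioned above; the proofs
do not depend on them. Section~\ref{basic} proves Theorems~\ref{del}
and~\ref{ins} and Proposition~\ref{oneset}, and Section~\ref{palm} proves the
Palm criteria.

\section{Examples}\label{examples}

Fix three distinct points $a,b,c\in\R^d$.

\begin{example}[The empty configuration]\label{empty}
Let $\Pi$ equal $0$ or $\delta_a+\delta_b$, each with probability $1/2$. No
random variable lies in $[\Pi]$ almost surely, so without our convention
Theorem~\ref{del}~(i) would hold vacuously. However, (iii) fails for
$S=\{a\}$. \dia
\end{example}

\begin{example}[Deletion can destroy tolerance]\label{three}
This is a finite variant of \cite[Example~5]{HS}. Let $[\Pi]$ be a uniformly
random subset of $\{a,b,c\}$. Every subset has positive probability, so $\Pi$
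is deletion-tolerant. Take $Z=b$ if $[\Pi]$ is $\{a,b\}$ or $\{b,c\}$, and let
$Z$ be the alphabetically first point of $[\Pi]$ in the other nonempty cases.
Then $\Pi-\delta_Z$ equals $\delta_b+\delta_c$ with positive probability but
never equals $\delta_b$. It is therefore not deletion-tolerant. \dia
\end{example}

\section{Basic results}\label{basic}

Call a measurable set $\A\subseteq\M$ {\df null} if $\P(\Pi\in\A)=0$. Thus
$X\prec\Pi$ says that $\P(X\in\A)=0$ for every null $\A$.

\begin{proof}[Proof of Theorem~\ref{del}]
For a bounded Borel set $S$, choose a measurable $h_S:\M\to[0,1]$ such that
$V_S:=h_S(\Pi|_{S^c})$ is a version of
$\P\big(\Pi(S)=0\bigm|\Pi|_{S^c}\big)$.

\smallskip
(i) $\Rightarrow$ (iv). Let $Z$ be a $\Pi$-point that lies in $S$ whenever
$\Pi(S)\geq1$. (For instance, order $[\Pi]$ by norm and then
lexicographically, and take the first point in $S$ or, failing that, the first
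point.) For $k\geq0$ set
\[
\A_k:=\big\{\mu\in\M:\ h_S(\mu|_{S^c})=0,\ \mu(S)=k\big\}.
\]
The set $\A_0$ is null, because $\P(\Pi\in\A_0)=\E\big(V_S\ind[V_S=0]\big)=0$.
Deleting a point of $S$ changes nothing outside $S$, so
\[
\P(\Pi\in\A_{k+1})\leq\P(\Pi-\delta_Z\in\A_k).
\]
By (i), the right side vanishes if $\A_k$ is null. Hence every $\A_k$ is null.
As $\Pi(S)<\infty$, summing over $k$ gives $\P(V_S=0)=0$.

\smallskip
(iv) $\Rightarrow$ (iii). If $\A$ is null, then
\[
\E\big(V_S\,\ind[\Pi|_{S^c}\in\A]\big)
=\P\big(\Pi(S)=0,\ \Pi|_{S^c}\in\A\big)\leq\P(\Pi\in\A)=0.
\]
Since $V_S>0$ a.s., this forces $\P(\Pi|_{S^c}\in\A)=0$.

\smallskip
(iii) $\Rightarrow$ (ii). Let $\C$ be the countable family of finite (possibly
empty) unions of open balls with rational centres and radii. By local
finiteness, each point of $\F$ lies in such a ball that contains no other point
of $\Pi$. So almost surely $\Pi-\F=\Pi|_{S^c}$ for some $S\in\C$, and for null
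$\A$,
\[
\P(\Pi-\F\in\A)\leq\sum_{S\in\C}\P(\Pi|_{S^c}\in\A)=0.
\]

(ii) $\Rightarrow$ (i). Take $\F=\delta_Z$.
\end{proof}

\begin{remark}[Weaker hypotheses]
The first step shows that (iv) holds for a given $S$ as soon as some rule that
removes one point of $S$, whenever there is one, yields an absolutely
continuous law. The third step uses only sets in $\C$. To verify
deletion-tolerance it therefore suffices to test one such rule for each
$S\in\C$. One may, for example, remove a uniformly chosen point of
$[\Pi]\cap S$, as in the formulation of Ghosh and Peres \cite{GP}. Note also
that boundedness of $S$ entered only through $\Pi(S)<\infty$ a.s., so (iii)
and (iv) extend to all such $S$, as observed in \cite{HS}. \dia
\end{remark}

We turn to insertion. If $U$ is uniform on $S$ and independent of $\Pi$, then
Fubini's theorem gives
\begin{equation}\label{fub}
\P(\Pi+\delta_U\in\A)=\frac1{\leb(S)}\int_S\P(\Pi+\delta_x\in\A)\,dx.
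\end{equation}
Insertion-tolerance is therefore the case $n=1$ of the statement
\begin{equation}\tag{$\mathrm{I}_n$}
\int_{(\R^d)^n}\P(\Pi+\delta_\x\in\A)\,d\x=0\quad\text{for every null }\A.
\end{equation}
The induction in the next proof uses the same sections of $\A$ as
\cite[Lemma~10]{HS}. Working with $(\mathrm I_n)$ removes the need for the
measurable representation, conditional densities and localization used in
\cite[Corollary~14]{HS}.

\begin{proof}[Proof of Theorem~\ref{ins}]
Each condition is a special case of the next, so only (i)~$\Rightarrow$~(iv)
needs proof. Assume $(\mathrm I_1)$ and let $\A$ be null. If $(\mathrm I_n)$
holds, then $\{\mu:\mu+\delta_\x\in\A\}$ is null for almost every
$\x\in(\R^d)^n$. Applying $(\mathrm I_1)$ to these sets and integrating over
$\x$ gives $(\mathrm I_{n+1})$. Thus $(\mathrm I_n)$ holds for all $n\geq1$.

By Fubini's theorem, almost surely $\Pi\notin\A$ and, for every $n\geq 1$, the
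set $\{\x\in(\R^d)^n:\Pi+\delta_\x\in\A\}$ has Lebesgue measure zero. For such
a value of $\Pi$, every nice law gives probability zero to
$\{\nu:\Pi+\nu\in\A\}$. Hence $\P(\Pi+\F\in\A\mid\Pi)=0$ a.s.
\end{proof}

Let $\theta_y\mu$ be the measure obtained by moving every atom of $\mu$ by the
vector $y$, and put $\theta_y\A:=\{\theta_y\mu:\mu\in\A\}$. If $\Pi$ is
translation-invariant, then translates of null sets are null, and
\begin{equation}\label{shift}
\P(\Pi+\delta_x\in\theta_{-y}\A)=\P(\Pi+\delta_{x+y}\in\A)
\qquad(x,y\in\R^d).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{oneset}]
One direction is part of the definition. For the other, suppose
$\Pi+\delta_U\prec\Pi$, let $\A$ be null, and put
$p(x):=\P(\Pi+\delta_x\in\A)$. Applying \eqref{fub} to the null set
$\theta_{-y}\A$ and using \eqref{shift}, we get $\int_Sp(x+y)\,dx=0$ for every
$y$. Integration over $y$ yields $\leb(S)\int_{\R^d}p(x)\,dx=0$, which is
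$(\mathrm I_1)$.
\end{proof}

\section{Palm equivalences}\label{palm}

Let $\Pi$ be translation-invariant with intensity
$\lambda:=\E\,\Pi([0,1]^d)\in(0,\infty)$. Its Palm version $\Pi^*$ has a point
at the origin, and its law is characterized by the refined Campbell formula
\cite[Chapter~11]{KFMP}: for all measurable $g:\M\times\R^d\to[0,\infty)$,
\begin{equation}\label{camp}
\E\sum_{x\in[\Pi]}g(\Pi,x)=\lambda\int_{\R^d}\E\,g(\theta_x\Pi^*,x)\,dx.
\end{equation}
Each implication below is one application of \eqref{camp}.

\begin{proof}[Proof of Theorem~\ref{palmins}]
Suppose $\Pi+\delta_0\prec\Pi^*$, and let $\A$ be null. For
$g(\mu,x)=\ind[\mu\in\A]$ the left side of \eqref{camp} vanishes, so
$\P(\Pi^*\in\theta_{-x}\A)=0$ for almost every $x$. For these $x$,
\eqref{shift} and the hypothesis give
\[
\P(\Pi+\delta_x\in\A)=\P(\Pi+\delta_0\in\theta_{-x}\A)=0.
\]
This proves $(\mathrm I_1)$.

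The converse follows the idea of \cite{HS}. Assume $(\mathrm I_1)$ and let
$\P(\Pi^*\in\A)=0$. For $g(\mu,x)=\ind[\theta_{-x}\mu\in\A]$ the right side of
\eqref{camp} vanishes, so the measurable set
\[
\A':=\Big\{\mu\in\M:\sum_{x\in[\mu]}\ind[\theta_{-x}\mu\in\A]>0\Big\}
\]
is null. By $(\mathrm I_1)$ there is an $x$ with
$\P(\Pi+\delta_x\in\A')=0$. Since $x$ is an atom of $\Pi+\delta_x$,
\[
\P(\Pi+\delta_0\in\A)=\P\big(\theta_{-x}(\Pi+\delta_x)\in\A\big)
\leq\P(\Pi+\delta_x\in\A')=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{palmdel}]
Let $Z$ be a $\Pi$-point and let $\A$ be null. The event $\{\Pi=0\}$
contributes nothing to $\P(\Pi-\delta_Z\in\A)$. Therefore \eqref{camp} gives
\begin{align*}
\P(\Pi-\delta_Z\in\A)&\leq\E\sum_{x\in[\Pi]}\ind[\Pi-\delta_x\in\A]\\
&=\lambda\int_{\R^d}\P(\Pi^*-\delta_0\in\theta_{-x}\A)\,dx.
\end{align*}
The integrand is zero, because $\theta_{-x}\A$ is null and
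$\Pi^*-\delta_0\prec\Pi$.
\end{proof}

\end{document}
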